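\documentclass[a4paper, 11pt, leqno]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[textwidth=16cm,centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\BQP}{\mathsf{BQP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\eps}{\varepsilon}

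\title{Hardness of square roots for efficiently implementable unitary operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
 We construct permutations of bit strings, computable and invertible in
 polynomial time, such that applying any of their unitary square roots, even
 with error~$1/3$, is $\PSPACE$-hard. Unless $\BQP=\PSPACE$, this gives a negative
 answer to Aaronson's question whether an efficient unitary always has an
 efficient square root. We also identify the exact complexity of taking
 square roots, and we determine the order of the number of queries needed for
 an approximate square root of a random unitary.
\end{abstract}

\section{Introduction}
\label{sect:intro}

A quantum system that is driven for unit time by a Hamiltonian~$H$ undergoes
the unitary transformation $U=e^{-iH}$. If we stop the evolution halfway, we
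obtain at half the cost a \emph{square root} of~$U$, that is, a unitary
operator~$V$ on the same space such that
\begin{equation} \label{root}
 V^2 = U .
\end{equation}
A quantum circuit offers no such option, because the first half of its gates
has no reason to square to the whole. In a list of open problems from 2006,
Aaronson~\cite{Aaronson} asked whether, when $U$ can be applied in polynomial
time, \emph{some} square root of~$U$ can be applied in polynomial time too.

The word ``some'' leaves a great deal of freedom. An operator on $m$ qubits
has at least $2^{2^m}$ square roots, since a sign can be chosen for each
eigenvector. Moreover, a circuit for~$V$ may add ancillas, measure and discard
qubits, and make an error. We measure the error of a channel~$\Lambda$ in the
usual worst-case sense,
\begin{equation} \label{dist}
 \dist(\Lambda, \, V) := \frac12\norm{\Lambda - V(\cdot)V^{-1}}_\diamond .
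\end{equation}
Thus, replacing one use of~$V$ by~$\Lambda$ changes the probability of any
event by at most $\dist(\Lambda, V)$.

Sheridan, Maslov and Mosca~\cite{SMM} gave a positive answer under a spectral
assumption. If $U$ has no eigenvalue in a known arc of length~$g$, one can
place the branch cut of~$\sqrt z$ in that arc and apply the resulting root by
phase estimation, with $\mathrm{O}(1/g)$ calls to~$U$ for constant error (see
also \cite{GSLW}, and \cite{Liu} for the optimal query complexity). They also
showed that no black-box method applies the \emph{principal} root without such
a gap. Gavorov\'a, Seidel and Touati~\cite{GST} proved, by a topological
argument, that no black-box algorithm applies a $d$-th root of every
$d$-dimensional unitary, however the root is chosen. As pointed out
in~\cite{GST}, results of this kind leave room for a method that depends on how
$U$ is implemented. A fortiori, they do not prevent each small circuit from
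having a square root with a small circuit of its own. To our knowledge, this
has remained open. Our main result excludes it, unless quantum computers can
efficiently solve every problem in polynomial space.

\begin{theorem} \label{th:main}
 There exist a polynomial~$m$ and permutations $\pi_n$ of $\{0,1\}^{m(n)}$,
 with $\pi_n$ and $\pi_n^{-1}$ computable in time polynomial in~$n$, that have
 the following property. Let $U_n\ket{w}:=\ket{\pi_n(w)}$, let $V_n$ be any
 square root of~$U_n$, and let $\Lambda_n$ be any channel with
 $\dist(\Lambda_n, V_n)\leq 1/3$. Then every language in $\PSPACE$ can be
 decided, with bounded error, in quantum polynomial time with calls to the
 channels~$\Lambda_n$. In particular:
 \begin{enumerate}[label=(\roman*)]
  \item if the $\Lambda_n$ can be applied in polynomial time, then $\BQP=\PSPACE$;
  \item if the $\Lambda_n$ have circuits of polynomial size, then
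  $\PSPACE\subseteq\BQP/\mathrm{poly}$.
 \end{enumerate}
\end{theorem}

By Bennett's construction~\cite{Bennett}, $U_n$ is implemented exactly by a
classical reversible circuit of polynomial size, with ancillas that are
returned to zero; the ancillas can be dispensed with, see
Remark~\ref{remark:ancillas}. Since $e^{-iH/2}$ is a square root of $e^{-iH}$,
it also follows that no Hamiltonians $H_n$ with $e^{-iH_n}=U_n$ can be
simulated efficiently, unless $\BQP=\PSPACE$.

The negative answer is conditional, and some condition is to be expected.
Indeed, we prove that efficient square roots always exist if and only if all
exponentially long, succinctly described circuits on polynomially many qubits
can be applied in polynomial time (Theorem~\ref{th:equivalence}). One may also
weaken the question, and ask for~\eqref{root} to hold only up to a small
constant error. For this variant our result is relative to an oracle: a random
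unitary on $n$ qubits requires an order of $2^n$ queries
(Theorem~\ref{th:random}), and has no approximate root of size $2^{n/3}$, even if
the circuit is chosen after the unitary (Corollary~\ref{cor:random}).

It is known that exponentially precise spectral measurements are
$\PSPACE$-hard~\cite{AtiaAharonov, FeffermanLin}, and it was observed
in~\cite{SMM} that the principal root separates nearby eigenvalues on the two
sides of its cut. Our proof builds on both ideas. In a related direction, a
\emph{random} unitary that commutes with a suitable Hamiltonian can be used to
solve $\PSPACE$-complete problems~\cite{Mao}, and certain circuits of constant
depth have \emph{particular} square roots that need logarithmic
depth~\cite{Yosri}. The difficulty in Theorem~\ref{th:main} is that the root is
chosen by an adversary, who knows the circuit and may use any pattern of signs.

We overcome it by regarding a square root as a lifting of the spectrum through
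the double covering $z\mapsto z^2$ of the circle. When simple eigenvalues are
spread all around the circle, any lifting must jump between two consecutive
eigenvalues. Such a jump can be located by bisection. Once it is located, the
root becomes a measuring device of exponentially fine resolution at that one
frequency. We arrange for the answer to a hard problem to shift a whole grid of
eigenvalues by half its spacing, so that the answer can be read off wherever
the jump happens to lie.

In Section~\ref{sect:holonomy} we carry out this argument for a general class
of operators, the twisted shifts. Section~\ref{sect:pspace} deduces
Theorem~\ref{th:main} and the equivalence mentioned above.
Section~\ref{sect:random}, which is independent of the other two, deals with
approximate roots.

\numberwithin{equation}{section}
\numberwithin{definition}{section}
\numberwithin{theorem}{section}

\section{Reading the holonomy of a twisted shift}
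\label{sect:holonomy}

Circuits are built from the Hadamard, $T^{\pm1}$ and CNOT gates. By the
Solovay--Kitaev theorem (see e.g.~\cite{NielsenChuang}), a gate on a bounded
number of qubits with efficiently computable entries can be approximated
within~$2^{-r}$ at a cost polynomial in~$r$; an ancilla takes care of the global
phase. We use such gates freely and do not keep track of these errors. The
norm of an operator is the operator norm.

The following is a cyclic version of Feynman's clock construction~\cite{Feynman}.

\begin{definition} \label{def:shift}
 Let $\nu\geq 8$, $N:=2^\nu$ and $1\leq L\leq N$. Let $g_0, \ldots, g_{N-1}$ be
 unitary operators on a finite-dimensional space~$\FF$, with $g_t=I$ for
 $t\geq L$. The associated \emph{twisted shift} is the operator on
 $\C^N\otimes\FF$ given by
 \[
  S\left(\ket{t}\otimes w\right) := \ket{t+1 \bmod N}\otimes g_t w .
 \]
 We call $\C^N$ the \emph{clock}, $\FF$ the \emph{fibre}, and
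 $h:=g_{L-1}\cdots g_0$ the \emph{holonomy} of~$S$.
\end{definition}

In the applications $L$ is exponentially large, so that $S$ is easy to apply
while $h$ may be hard. We will work with a unit vector $v\in\FF$ that satisfies
the following condition.
\begin{enumerate}[label=(H), ref=H]
 \item \label{H} There exist $b\in\{0,1\}$ and $\gamma\in[-1,1]$ such that
 $hv=\lambda v$, where $\lambda:=(-1)^b\, i\, e^{i\gamma}$, and $\lambda$ is a
 simple eigenvalue of~$h$.
\end{enumerate}
We set
\begin{equation} \label{eta}
 \eta := 2\abs{\gamma} + 13\,\nu\sqrt{L/N}.
\end{equation}
The main result of this section says that, when $\eta$ is small, every square
root of~$S$ reveals the bit~$b$.

\begin{theorem} \label{th:holonomy}
 For any $\nu\geq 8$ and $k\geq 1$ there is a quantum algorithm, which depends
 only on $\nu$, $k$ and runs in time polynomial in $\nu$, $k$, with the following
 properties. It makes $q=\mathrm{O}(\nu(k+\log\nu))$ calls to a black box. Each
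 call acts on a new clock register and on a fibre register, and the algorithm
 does not otherwise act on the fibre. If $V$ is a square root of a twisted
 shift~$S$ and $v$ satisfies~\eqref{H}, then:
 \begin{enumerate}[label=(\roman*)]
  \item if $\eta\leq 1/100$, the black box is a channel~$\Lambda$ with
  $\dist(\Lambda,V)\leq 1/3$, and each call receives a new fibre register whose
  state is within trace distance $1/100$ of~$v$, then the output is~$b$ with
  probability at least $1-2^{-k}$;
  \item if the black box is~$V$ and all the calls share one fibre register,
  initially in the state~$v$, then the output is~$b$ with probability at least
  $1-2^{-k}-q\eta$.
 \end{enumerate}
\end{theorem}

The algorithm only uses the plane waves
\[
 \phi_j := \frac{1}{\sqrt N}\sum_{t=0}^{N-1} e^{-i\pi(j+1/2)t/N}\ket{t},
 \qquad j\in\Z.
\]
We have $\phi_{j+2N}=\phi_j$. The plane waves of even index form an orthonormal
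basis of~$\C^N$, and so do those of odd index. Each of these bases is obtained
from the standard one by a quantum Fourier transform and one-qubit phase gates.
Summing a geometric series, we find
\begin{equation} \label{overlap}
 \abs{\langle\phi_{j+u}, \, \phi_j\rangle}
 = \frac{1}{N\abs{\sin(\pi u/2N)}} \leq \frac{1}{\abs u}
 \qquad \textrm{for } u \textrm{ odd, } \abs u<N .
\end{equation}
By a \emph{test state} we mean either a plane wave, or a vector
$(\phi_0+\phi_j)/\sqrt2$ with $j$ even and $0<j<2N$. On test states, a square
root of~$S$ behaves like an operator on the clock alone.

\begin{lemma} \label{lemma:model}
 Let $V$ be a square root of~$S$ and let $v$ satisfy~\eqref{H}. There exist
 signs $s_j\in\{1,-1\}$, indexed by the integers $j\equiv b \pmod 2$, such that
 \begin{equation} \label{antiperiodic}
  s_{j+2N} = -s_j
 \end{equation}
 and such that the unitary operator $\widetilde V$ on~$\C^N$ defined by
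 \begin{equation} \label{model}
  \widetilde V\phi_j := s_j\, e^{i\pi j/2N}\phi_j
  \qquad \textrm{for } j\equiv b \pmod 2
 \end{equation}
 satisfies $\|V(\xi\otimes v) - (\widetilde V\xi)\otimes v\|\leq\eta$ for every
 test state~$\xi$.
\end{lemma}

\begin{proof}
 Let $G_0:=I$ and $G_t:=g_{t-1}\cdots g_0$, so that $G_t=h$ for
 $L\leq t\leq N$. A vector $\sum_t\ket t\otimes w_t$ is an eigenvector of~$S$
 with eigenvalue~$\mu$ if and only if it is non-zero and
 \begin{equation} \label{eigen}
  w_t=\mu^{-t}G_t w_0 \quad \textrm{for } 0\leq t<N, \qquad h w_0=\mu^N w_0 .
 \end{equation}
 Hence, by~\eqref{H}, each $N$-th root of~$\lambda$ is a simple eigenvalue
 of~$S$. Consider the isometry $J\colon\C^N\to\C^N\otimes\FF$ given by
 \[
  J\ket t := e^{-i\gamma t/N}\,\ket t\otimes\lambda^{-1}G_t v .
 \]
 Let $j\equiv b\pmod 2$ and $\theta_j:=\pi(j+1/2)+\gamma$. Then
 $e^{i\theta_j}=\lambda$, and \eqref{eigen} shows that $J\phi_j$ is an
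 eigenvector of~$S$ for the simple eigenvalue $e^{i\theta_j/N}$. As $V$ commutes
 with $V^2=S$, there is a sign $s_j$ such that
 \[
  VJ\phi_j = s_j\, e^{i\theta_j/2N} J\phi_j .
 \]
 Replacing $j$ by $j+2N$ leaves $\phi_j$ unchanged and changes the sign of
 $e^{i\theta_j/2N}$. This proves~\eqref{antiperiodic}, so $\widetilde V$ is well
 defined. Moreover,
 \begin{equation} \label{intertwine}
  VJ=\omega J\widetilde V, \qquad \textrm{where }
  \omega:=e^{i(\pi/2+\gamma)/2N}, \quad \abs{\omega-1}\leq 2/N\leq\nu\sqrt{L/N}.
 \end{equation}

 It remains to compare $J\xi$ with $\xi\otimes v$. Since
 $\lambda^{-1}G_tv=v$ for $t\geq L$, any unit vector $\xi=\sum_t\xi_t\ket t$
 satisfies
 \begin{equation} \label{flat}
  \norm{J\xi-\xi\otimes v}\leq\abs\gamma+2\sqrt L\,\max_t\abs{\xi_t}.
 \end{equation}
 Let $\norm\xi_*$ be the sum of the moduli of the coefficients of~$\xi$ in the
 basis of plane waves of parity~$b$. Then
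 $\max_t\abs{\xi_t}\leq\norm\xi_*/\sqrt N$ and
 $\|\widetilde V\xi\|_*=\norm\xi_*$. A plane wave of parity~$b$ has
 $\norm{\phi_j}_*=1$. One of the other parity has
 $\norm{\phi_j}_*\leq 2\sum_{u=1}^{N-1}1/u\leq2\nu$, by~\eqref{overlap}. Thus
 $\norm\xi_*\leq3\nu$ for any test state~$\xi$, and the right-hand side
 of~\eqref{flat} is at most $\abs\gamma+6\nu\sqrt{L/N}$, both for~$\xi$ and
 for~$\widetilde V\xi$. Together with~\eqref{intertwine}, this gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:holonomy}]
 We use two experiments, each of which makes one call.
 \begin{itemize}
  \item $\mathrm A(j)$, for $j$ even and $0<j<2N$: prepare the clock in the
  state $(\phi_0+\phi_j)/\sqrt2$, call the black box, and accept if the clock is
  found in the state $(\phi_0+e^{i\pi j/2N}\phi_j)/\sqrt2$.
  \item $\mathrm B(j)$, for $j$ odd: prepare the clock in the state $\phi_j$,
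  call the black box, and accept if the clock is found in the state~$\phi_j$.
 \end{itemize}
 Each experiment is repeated $R$ times and decided by majority, where $R$ is
 the least odd integer with $(\nu+1)e^{-R/50}\leq2^{-k}$. The algorithm starts
 with $j_-:=0$ and $j_+:=2N$. As long as $j_+-j_->2$, it runs $\mathrm A(j)$ for
 $j:=(j_-+j_+)/2$; it sets $j_-:=j$ if the majority accepts, and $j_+:=j$
 otherwise. After $\nu$ steps, $j_-$ is even and $j_+=j_-+2$. The algorithm then
 runs $\mathrm B(j_-+1)$, and outputs~$1$ if the majority accepts and $0$
 otherwise. The number of calls is $q=(\nu+1)R$.

 We first analyse the \emph{model run}, in which the black box is
 $\widetilde V\otimes I$. If $b=1$, then each $\phi_j$ with $j$ odd is an
 eigenvector of~$\widetilde V$. Hence the last experiment accepts with
 probability one, whatever the outcome of the bisection.

 Suppose that $b=0$. By~\eqref{model}, $\mathrm A(j)$ accepts with probability
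 one if $s_j=s_0$, and with probability zero otherwise. The relations
 $s_{j_-}=s_0$ and $s_{j_+}=-s_0$ hold initially, due to~\eqref{antiperiodic},
 and are therefore preserved. At the end, $j:=j_-+1$ satisfies
 $s_{j-1}=-s_{j+1}$. Let $c_u:=\abs{\langle\phi_{j+u},\phi_j\rangle}^2$, for $u$
 odd and $\abs u<N$. These numbers sum to one, and
 $4/\pi^2\leq c_1=c_{-1}\leq1/2$ by~\eqref{overlap}. Consequently,
 \[
  \big|\langle\phi_j, \, \widetilde V\phi_j\rangle\big|
  = \Big|\sum_u c_u\, s_{j+u}\,e^{i\pi u/2N}\Big|
  \leq 2c_1\sin\frac{\pi}{2N}+1-2c_1
  \leq \frac{\pi}{512}+1-\frac{8}{\pi^2}<\frac15 ,
 \]
 and $\mathrm B(j)$ accepts with probability at most $1/25$. In summary, as long
 as the previous majorities were correct, each experiment that matters gives
 the intended outcome with probability at least $24/25$.

 In the setting of~(i), Lemma~\ref{lemma:model} shows that the acceptance
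 probability of each experiment differs from its value in the model run by at
 most $1/3+1/100+\eta<9/25$. So the intended outcome still has probability at
 least~$3/5$. The repetitions are independent and, by Hoeffding's inequality, a
 majority is wrong with probability at most $e^{-R/50}$. A union bound
 proves~(i). The same bound shows that the model run outputs~$b$ with
 probability at least $1-2^{-k}$.

 To prove~(ii), we defer all measurements, so that the algorithm becomes a
 unitary circuit, and we use a hybrid argument~\cite{BBBV}. In the model run,
 the state just before a call has the form
 $\sum_j\ket j\otimes z_j\otimes\xi^{(j)}\otimes v$. Here the first register
 holds the index of the current experiment, $\xi^{(j)}$ is the corresponding test
 state, and the vectors~$z_j$, with $\sum_j\norm{z_j}^2=1$, describe all the
 other registers. The terms of this sum are orthogonal, and remain so after the
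 call. By Lemma~\ref{lemma:model}, the images of this state under $V$ and under
 $\widetilde V\otimes I$ differ by at most~$\eta$. If we replace
 $\widetilde V\otimes I$ by~$V$ one call at a time, from the last to the first,
 the final state moves by at most $q\eta$ in norm, and hence in trace distance.
\end{proof}

\begin{remark} \label{remark:simple}
 The simplicity assumption in~\eqref{H} cannot be dropped. For any
 unitary~$U$, the operator $\ket0\bra1\otimes U+\ket1\bra0\otimes I$ is a square
 root of $I\otimes U$, and it is as easy to apply as a controlled~$U$. For the
 same reason, it is essential in~\eqref{root} that $V$ acts on the same qubits
 as~$U$, although a circuit for~$V$ may use any number of ancillas.
\end{remark}

\section{Square roots and polynomial space}
\label{sect:pspace}

In this section we prove Theorem~\ref{th:main}, and we determine exactly what
a positive answer to Aaronson's question would entail. We consider families
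$(U_n)_{n\geq1}$, where $U_n$ is a unitary on $m(n)$ qubits and $m(n)$ is
polynomially bounded and computable in time polynomial in~$n$. Families indexed
by pairs of integers are included, by means of a polynomial pairing function.

\begin{definition} \label{def:families}
 A family $(U_n)$ is called
 \begin{itemize}
  \item \emph{explicit}, if in time polynomial in $n$, $r$ one can write down a
  unitary circuit~$C$ such that
  $\norm{C(\psi\otimes\ket0)-U_n\psi\otimes\ket0}\leq2^{-r}$ for all unit
  vectors~$\psi$;
  \item \emph{efficient}, if in time polynomial in $n$, $r$ one can write down a
  circuit whose channel~$\Lambda$ satisfies $\dist(\Lambda,U_n)\leq1/r$;
  \item \emph{succinct}, if $U_n$ is a product of $2^{\ell(n)}$ gates or
  identities, where $\ell$ is a polynomial and the $t$-th factor can be computed
  from $n$, $t$ in time polynomial in~$n$.
 \end{itemize}
\end{definition}

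Uniform circuits of polynomial size are explicit, and explicit families are
efficient. Succinct families describe unitary computations in polynomial space;
see \cite{Bostanci, KretschmerTang} for the complexity classes of this kind.

\begin{theorem} \label{th:equivalence}
 The following statements are equivalent, and they imply $\BQP=\PSPACE$:
 \begin{enumerate}[label=(\alph*)]
  \item every explicit family has an efficient family of square roots;
  \item every succinct family is efficient.
 \end{enumerate}
\end{theorem}

Whether (b) follows in turn from $\BQP=\PSPACE$ is a question about unitary
synthesis, for which we refer to the recent works
\cite{HeOuZhao, KretschmerTang, OpenAI}; we do not use them here.

To encode a hard problem in a holonomy, we need the theorem of Cai and
Furst~\cite{CaiFurst}, which rests on Barrington's commutator
construction~\cite{Barrington}. We include the short proof of the version we use.

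\begin{lemma} \label{lemma:CaiFurst}
 Let $\chi$ be the characteristic function of a language in $\PSPACE$, and let
 $\tau$ be an even permutation of~$\Z/8\Z$. There exist a polynomial~$\ell$ and
 permutations $\rho(x,t)$ of $\Z/8\Z$, computable in polynomial time from
 $x\in\{0,1\}^n$ and $0\leq t<2^{\ell(n)}$, such that
 \[
  \rho(x, \, 2^{\ell(n)}-1)\cdots\rho(x,1)\,\rho(x,0)=\tau^{\chi(x)} .
 \]
\end{lemma}

\begin{proof}
 Polynomial space coincides with alternating polynomial time~\cite{CKS}. Hence
 $\chi(x)$ is the value of a complete binary tree of alternating OR and AND
 gates, of even polynomial depth $d(n)$, whose leaves have values computable in
 polynomial time. By De Morgan's laws, we may replace all the gates by NAND
 gates. To a node~$y$, with value~$\chi_y$, and to an even permutation~$\sigma$
 we associate a word $w(y,\sigma)$ whose product is $\sigma^{\chi_y}$. For a
 leaf, the word is the single letter $\sigma^{\chi_y}$. If $y$ has children
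 $y'$, $y''$, we write $\sigma^{-1}=\alpha\beta\alpha^{-1}\beta^{-1}$ with
 $\alpha$, $\beta$ even; this is possible because every element of the
 alternating group $A_8$ is a commutator in~$A_8$~\cite{Ore}. We take the word
 \[
  w(y',\alpha)\,w(y'',\beta)\,w(y',\alpha^{-1})\,w(y'',\beta^{-1})
 \]
 and multiply its leftmost letter by~$\sigma$ on the left. The product is
 $\sigma^{1-\chi_{y'}\chi_{y''}}=\sigma^{\chi_y}$, as required. The word
 associated with the root and~$\tau$ has length $4^{d(n)}$, and each of its
 letters is computed by following a single branch of the tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
 We apply Lemma~\ref{lemma:CaiFurst} to a $\PSPACE$-complete language and to
 the even permutation $\tau(z):=z-2$. Fix~$n$, write $\ell:=\ell(n)$, and
 identify $x\in\{0,1\}^n$ with an integer in $[0,2^n)$. Let
 \[
  M:=2^{n+12}, \qquad p_x:=M+2x+1 .
 \]
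 The numbers $p_x$ are odd, distinct and lie in $(M,2M)$, so none of them
 divides another. The fibre has the basis $\ket{x,y,z}$, where
 $x\in\{0,1\}^n$, $0\leq y<2M$ and $z\in\Z/8\Z$. Given $x$, we write
 $y^+:=y+1\bmod p_x$ if $y<p_x$, and $y^+:=y$ otherwise. We take $L:=2^\ell+1$,
 $\nu:=2\ell+50$ and
 \[
  g_t\ket{x,y,z}:=\ket{x, \, y, \, \rho(x,t)z} \quad\textrm{for } t<2^\ell,
  \qquad g_{2^\ell}\ket{x,y,z}:=\ket{x, \, y^+, \, z+1}.
 \]
 Let $U_n$ be the associated twisted shift. It is induced by a permutation
 $\pi_n$ of the strings of length $m(n):=\nu+2n+16$, and both $\pi_n$ and its
 inverse are computable in polynomial time. The holonomy is
 \[
  h\ket{x,y,z}=\ket{x, \, y^+, \, z+(-1)^{\chi(x)}} .
 \]
 Since $p_x$ is odd, $h$ has exactly one cycle of length $8p_x$ for each~$x$,
 and all its other cycles have length~$8$. The unit vector
 \[
  v_x:=\frac{1}{\sqrt{8p_x}}\sum_{y=0}^{p_x-1}\,\sum_{z\in\Z/8\Z}
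  e^{-2\pi iy/p_x}\, i^{-z}\,\ket{x,y,z}
 \]
 can be prepared from~$x$ in polynomial time, with error at most $1/100$, and
 it satisfies
 \[
  hv_x=(-1)^{\chi(x)}\,i\,e^{2\pi i/p_x}\,v_x .
 \]
 This eigenvalue is a root of unity of order $4p_x$. Its multiplicity is the
 number of cycles of~$h$ whose length is a multiple of $4p_x$, which is one.
 Thus \eqref{H} holds with $b=\chi(x)$ and $\gamma=2\pi/p_x$, and
 \[
  \eta\leq 4\pi\cdot2^{-12}+13(2\ell+50)\,2^{-(\ell+49)/2}<\frac1{100}.
 \]
 By Theorem~\ref{th:holonomy}(i), we can compute $\chi(x)$ with bounded error in
 polynomial time, using calls to~$\Lambda_n$. Statements (i) and~(ii) follow by
 substituting circuits for the calls, and from the inclusion
 $\BQP\subseteq\PSPACE$.
\end{proof}

\begin{remark} \label{remark:ancillas}
 The same hardness holds for a circuit without any ancillas, if we allow the
 gate $P:=\diag(1,\zeta)$, where $\zeta:=(3+4i)/5$. Let $C$ be a classical
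 reversible circuit with $C(w,0)=(\pi_n(w),0)$. Let $C'$ be $C$ followed by $P$
 on each ancilla, regarded as an operator on all the wires. The basis states
 with non-zero ancillas are permuted by~$C$. On each cycle of such states, a
 power of~$C'$ equals $\zeta^j I$ for some $j\geq1$. As $\zeta$ is not a root of
 unity, neither are the corresponding eigenvalues of~$C'$, whereas all the
 eigenvalues of~$U_n$ are. So the subspace with zero ancillas is a spectral
 subspace of~$C'$, and every square root of~$C'$ restricts to a square root
 of~$U_n$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:equivalence}]
 Assume~(a). Let $W=W_n$ belong to a succinct family, with $2^\ell$ factors on
 $m$ qubits, and let $r\geq1$. Set $k:=m+2r+6$ and $\nu:=c\,(\ell+k)$, where $c$
 is a large absolute integer. On the fibre $\FF:=\C^2\otimes\C^{2^m}$, consider
 \[
  \widehat W:=\ket0\bra0\otimes I+\ket1\bra1\otimes W, \qquad
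  h:=\widehat W\,(iX\otimes D)\,\widehat W^{-1},
 \]
 where $X$ is the bit flip, $D\ket y:=e^{i\gamma_y}\ket y$ and
 $\gamma_y:=y/(2^mN)$ for $0\leq y<2^m$. Expanding $\widehat W^{\pm1}$ into
 controlled gates, we write $h$ as a product of $L:=2^{\ell+1}+1$
 factors~$g_t$. The associated twisted shifts~$S$ form an explicit family,
 indexed by $(n,r)$: one computes a description of~$g_t$ from the clock, applies
 $g_t$, erases the description and increments the clock. By~(a), they have an
 efficient family of square roots~$V$.

 The vectors
 \[
  v_{b,y}:=\widehat W\Big(\frac{\ket0+(-1)^b\ket1}{\sqrt2}\otimes\ket y\Big)
 \]
 form an orthonormal basis of eigenvectors of~$h$, with distinct eigenvalues
 $(-1)^b\,i\,e^{i\gamma_y}$. Each of them satisfies~\eqref{H}, with
 $\eta\leq15\,\nu\,2^{(\ell+2-\nu)/2}$. If $c$ is large enough, then
 $q\eta\leq2^{-k}$. Let $A$ be the algorithm of Theorem~\ref{th:holonomy}(ii),
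 written as a unitary circuit with work qubits initially in the state~$\ket0$,
 and let $Z$ be the phase flip on its output qubit. The output is wrong with
 probability at most $2^{1-k}$, so
 \[
  \norm{A^{-1}ZA\,(\ket0\otimes v_{b,y})-(-1)^b\,\ket0\otimes v_{b,y}}
  \leq2\cdot2^{(1-k)/2}.
 \]
 Now, $(-1)^bv_{b,y}=Qv_{b,y}$, where $Q:=\widehat W(X\otimes I)\widehat W^{-1}$.
 By the Cauchy--Schwarz inequality, for any unit vector $w\in\FF$ we have
 \[
  \norm{A^{-1}ZA\,(\ket0\otimes w)-\ket0\otimes Qw}
  \leq2^{(m+1)/2}\cdot2\cdot2^{(1-k)/2}=2^{-r-1}\leq\frac1{2r}.
 \]
 Since $Q(\ket0\otimes\psi)=\ket1\otimes W\psi$, the circuit $A^{-1}ZA$
 applies~$W$ with error at most $1/(2r)$. Using $V^{-1}=S^{-1}V$, we can write it
 with $2q$ copies of~$V$ and $q$ copies of~$S^{-1}$, none of which is controlled.
 We replace each copy by a circuit with error at most $1/(6qr)$. The total error
 is at most $1/r$, and (b) follows.

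 Conversely, assume~(b). With $\tau$ and $\rho$ as in the proof of
 Theorem~\ref{th:main}, the product over~$t$ of reversible circuits for
 $(x,z)\mapsto(x,\rho(x,t)z)$ is succinct, and it maps $(x,0)$ to
 $(x,-2\chi(x))$. Therefore, $\BQP=\PSPACE$.

 Let $U=U_n$ belong to an explicit family and act on $m$ qubits. We first select
 a gap in its spectrum. Let $K:=2^{m+3}$, and let
 $F(s):=\sum_{\abs u<K}(1-\abs u/K)e^{ius}$ be the Fej\'er kernel. We have
 $F\geq0$, and $F(s)\geq4K/\pi^2>3\cdot2^m$ for $\abs s\leq\pi/K$. For an integer
 $0\leq a<K$, summing over the eigenvalues $e^{i\theta}$ of~$U$ with
 multiplicity, we define
 \[
  \Phi(a):=\sum_\theta F\Big(\theta-\frac{2\pi a}{K}\Big)
  =\sum_{\abs u<K}\Big(1-\frac{\abs u}{K}\Big)e^{-2\pi iua/K}\tr U^u .
 \]
 The average of $\Phi$ is $2^m$. The entries of~$U$ can be computed to
 polynomially many bits in polynomial space, by summing over the paths of a
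 circuit. So can the entries of~$U^u$ for $\abs u<K$, by recursive squaring,
 because the recursion has depth $\mathrm{O}(m)$ and each level loses
 $\mathrm{O}(m)$ bits. Hence a deterministic algorithm, working in polynomial
 space, finds an integer $a=a(n)$ with $\Phi(a)\leq2^m+1$. No eigenphase of~$U$
 lies within $\pi/K$ of $2\pi a/K$. We define $V:=f_a(U)$, where
 $f_a(e^{i\theta}):=e^{i\theta/2}$ for
 $2\pi a/K\leq\theta<2\pi a/K+2\pi$.

 We apply this root as in~\cite{SMM}. Given $a$ in an input register, we run
 phase estimation for~$U$ with $s:=m+3r+3$ bits, multiply by the value of $f_a$
 at the estimate, and undo the estimation. On each eigenvector, the estimate is
 within $2^{-r}/K$ of the eigenphase, except with probability
 $\mathrm{O}(2^{-2r})$ \cite[Section~5.2]{NielsenChuang}. As the procedure is
 block diagonal in an eigenbasis of~$U$, it applies~$V$ with error
 $\mathrm{O}(2^{-r})$ when $a=a(n)$. It makes $\mathrm{O}(2^s)$ controlled calls
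 to~$U^{\pm1}$, and we replace each of them by a circuit with error $2^{-s-r}$.
 The result is a succinct family, indexed by $(n,r)$, which is efficient by~(b).
 Finally, $a(n)$ can be computed in quantum polynomial time with error
 probability $2^{-r}$, because $\BQP=\PSPACE$. This proves~(a).
\end{proof}

\section{Approximate square roots of a random unitary}
\label{sect:random}

The previous arguments use the exact equation~\eqref{root}, through the fact
that $V$ commutes with~$U$. We now relax this equation. Throughout this
section, $\eps:=1/25$ and $N:=2^n$, with $n\geq1$.

\begin{definition} \label{def:approximate}
 A channel~$\Lambda$ is an \emph{approximate square root} of~$U$ if there is a
 unitary~$V$ such that $\dist(\Lambda,V)\leq\eps$ and $\norm{V^2-U}\leq\eps$.
\end{definition}

A \emph{$q$-query circuit} consists of arbitrary fixed gates, on any number of
qubits, and of at most $q$ controlled calls to $U$ or~$U^{-1}$. We denote by
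$\Lambda_U$ the channel that it induces on $n$ qubits.

\begin{theorem} \label{th:random}
 Fix a $q$-query circuit, with $q\geq1$, and let $U$ be a Haar-random unitary on
 $n$ qubits. The probability that $\Lambda_U$ is an approximate square root
 of~$U$ is at most $\exp(-2^n/(160\,q))$.
\end{theorem}

Thus an order of $2^n$ queries is needed to succeed with constant probability.
This order is optimal. A fixed arc of length~$g$ contains on average
$2^ng/(2\pi)$ eigenvalues, so the algorithm of~\cite{SMM} succeeds with constant
probability after $\mathrm{O}(2^n)$ queries. The bound is also strong enough
to handle circuits that depend on~$U$.

\begin{corollary} \label{cor:random}
 Let $U_n$, for $n\geq1$, be independent Haar-random unitaries on $n$ qubits.
 Consider circuits made of the standard gates and of controlled calls to the
 $U_m^{\pm1}$, where such a call counts as $m$ gates. Almost surely, for all
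 large~$n$, no such circuit of size at most $2^{n/3}$ is an approximate square
 root of~$U_n$.
\end{corollary}

The proof has two parts. An approximate square root of~$U$ selects a square
root of $\det U$, in a way that is stable under perturbations of size
about~$1/q$; the winding of the determinant is also behind the impossibility
results of~\cite{GST}. Such a selection can only exist on a very small set, by
the following lemma. It is a continuous relative of the bounds for blocking the
non-trivial cycles of a discrete torus in~\cite{AlonFeldheim, BKLO}.

\begin{lemma} \label{lemma:torus}
 Let $0<\delta<2\pi$, and let $E^+$, $E^-$ be closed subsets of the torus
 $(\R/4\pi\Z)^N$. Suppose that the translation by~$2\pi$ in any one coordinate
 exchanges $E^+$ and~$E^-$, and that no point of $E^+$ is within
 $\ell^\infty$-distance~$\delta$ of a point of~$E^-$. Then the normalised
 measure of $E^+\cup E^-$ is at most $(1-\delta/2\pi)^N$.
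\end{lemma}

\begin{proof}
 For $0\leq k\leq N$, let $E^\pm_k:=E^\pm+([0,\delta]^k\times\{0\}^{N-k})$. The
 sets $E_k^+$ and $E_k^-$ are closed and disjoint, and they are exchanged by the
 same translations. Consider a circle in the $k$-th coordinate direction that
 meets $E^+_{k-1}$, in a set~$B$. It meets $E_k^+$ in $B':=B+[0,\delta]$. Since
 $B'$ is disjoint from $B'+2\pi$, its length satisfies $\abs{B'}\leq2\pi$. We cut
 the circle at a point outside~$B'$. Then $B'$ contains both $B$ and the interval
 $(\max B, \, \max B+\delta]$, so
 \[
  \abs B\leq\abs{B'}-\delta\leq(1-\delta/2\pi)\abs{B'} .
 \]
 By Fubini's theorem, the measure of $E^+_{k-1}$ is at most $1-\delta/2\pi$ times
 that of~$E_k^+$. The measure of $E_N^+$ is at most $1/2$, and $E^+$, $E^-$ have
 the same measure, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:random}]
 Fix a unitary $W$, and let $U(t):=W\diag(e^{it_1},\ldots,e^{it_N})$. If $W$ is
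 Haar-random and $t$ is independent and uniform in $(\R/4\pi\Z)^N$, then $U(t)$
 is Haar-random. So it suffices to prove the bound for fixed~$W$ and random~$t$.
 Choose $\kappa\in\C$ with $\kappa^2=\det W$. For a unitary~$V$ such that
 $\norm{V^2-U(t)}<2$, we define
 \[
  \sigma(t,V):=\kappa^{-1}\,e^{-i(t_1+\ldots+t_N)/2}\,\det V\,
  \exp\Big(-\frac12\tr\log\big(V^2U(t)^{-1}\big)\Big),
 \]
 where $\log$ is the principal logarithm. The function~$\sigma$ is continuous and
 $\sigma^2=1$, so $\sigma$ is locally constant. It changes sign when one
 coordinate of~$t$ is increased by~$2\pi$. Moreover, $\sigma(t,-V)=\sigma(t,V)$,
 because $N$ is even.

 Let $E^\pm$ be the set of points~$t$ for which there is a unitary~$V$ with
 \begin{equation} \label{admissible}
  \dist(\Lambda_{U(t)}, V)\leq\eps, \qquad \norm{V^2-U(t)}\leq\eps
 \end{equation}
 and $\sigma(t,V)=\pm1$. These sets are closed, by compactness of the unitary
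 group, and they are exchanged by the translations in Lemma~\ref{lemma:torus}.
 Their union is the event we wish to bound. Let $\delta:=\eps/q$. We claim that
 \begin{equation} \label{stable}
  \sigma(t,V)=\sigma(t',V')
 \end{equation}
 whenever $(t,V)$ and $(t',V')$ satisfy~\eqref{admissible} and
 $\norm{t-t'}_\infty\leq\delta$.

 Indeed, $\norm{U(t)-U(t')}\leq\delta$. Changing one call at a time, we see that
 the channels $\Lambda_{U(t)}$ and $\Lambda_{U(t')}$ are at distance at most
 $q\delta=\eps$, in the sense of~\eqref{dist}. So the channels of $V$ and~$V'$
 are at distance at most~$3\eps$, and
 $\abs{\langle\xi,V^{-1}V'\xi\rangle}^2\geq1-9\eps^2$ for all unit vectors~$\xi$.
 Taking for~$\xi$ the normalised sum of two orthonormal eigenvectors, we find
 that any two eigenvalues of $V^{-1}V'$ differ by at most~$6\eps$. If $\zeta$ is
 one of them, then $\norm{V'-\zeta V}\leq6\eps$, and hence
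 $\norm{V'^2-\zeta^2V^2}\leq12\eps$. On the other hand,
 $\norm{V'^2-V^2}\leq3\eps$ by~\eqref{admissible}. Therefore
 $\abs{\zeta^2-1}\leq15\eps$, and $\zeta$ is within $15\eps$ of $1$ or of~$-1$.
 Replacing $V'$ by~$-V'$ if necessary, which affects neither \eqref{admissible}
 nor~$\sigma$, we may assume that $\norm{V'-V}\leq21\eps$. For $0\leq s\leq1$, let
 \[
  t(s):=t+s(t'-t), \qquad V(s):=V\exp\big(s\log(V^{-1}V')\big).
 \]
 Then $\norm{V(s)-V}\leq21\eps$, so $\norm{V(s)^2-U(t(s))}\leq44\eps<2$. Thus
 $\sigma$ is defined along this path, and \eqref{stable} follows.

 By Lemma~\ref{lemma:torus}, the measure of $E^+\cup E^-$ is at most
 $(1-1/(50\pi q))^N\leq\exp(-N/(160\,q))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:random}]
 There are at most $\exp(\mathrm{O}(n2^{n/3}))$ circuits of size at most
 $2^{n/3}$. If we condition on the $U_m$ with $m\neq n$, each of them is a
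 $q$-query circuit for~$U_n$, with $q\leq2^{n/3}$. By Theorem~\ref{th:random},
 the probability that one of them is an approximate square root of~$U_n$ is at
 most $\exp(\mathrm{O}(n2^{n/3})-2^{2n/3}/160)$. This is summable in~$n$, and we
 conclude by the Borel--Cantelli lemma.
\end{proof}

\end{document}
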